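\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bC}{\mathbf C}
\newcommand{\bh}{\mathbf h}
\newcommand{\bM}{\mathbf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

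\title[Generic smallness of the non-flat singular set]{Generic smallness of the
non-flat singular set of area-minimizing currents in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for a generic smooth boundary in $\ell^2$, the non-flat singular
points of an $m$-dimensional area-minimizing integral current have zero
$(m-2)$-dimensional measure. There is no restriction on the density or on the
multiplicities of the tangent cones. The proof rests on Euclidean estimates
whose constants do not depend on the codimension.
\end{abstract}

\maketitle

\section{Introduction}

By Almgren's theorem \cite{Alm,DS}, the interior singular set of an
area-minimizing integral $m$-current in Euclidean space has dimension at most
$m-2$. Complex varieties show that this bound is sharp. For the linear model,
that of Dirichlet-minimizing $Q$-valued functions, the singular set was shown
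to be $(m-2)$-rectifiable by De Lellis, Marchese, Spadaro and Valtorta
\cite{DMSV} and by Krummel and Wickramasekera \cite{KW0}. The same is now known
for the currents themselves \cite{NV,DMS,KW}. Two questions about the
$(m-2)$-dimensional part of the singular set remain. Does it have locally
finite measure? And is it there at all for a typical boundary?

This paper concerns the second question. Generic regularity theorems are known
for hypersurfaces \cite{HS,CMSW} and for two-dimensional currents \cite{Wh2}.
When both dimension and codimension are larger, singularities can survive all
small perturbations, as shown by Liu \cite{Liu} and, for minimal submanifolds
with isolated singularities, by Carlotto, Li and Wang \cite{CLW}. One can
therefore only hope to make the singular set smaller. The difficulty is that
the singularities to be removed are not isolated, their tangent cones may have
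any multiplicity, and there is no maximum principle between two minimizers. We
know of no result in the literature that removes them in this generality.

\medskip

Fix $m\ge3$ and a closed oriented smooth manifold $\Gamma$ of dimension $m-1$.
Let $H=\ell^2$ and let $\cE$ be the Baire space of smooth embeddings
$\gamma:\Gamma\to H$, with the $C^\infty$ topology. A \emph{minimizer for
$\gamma$} is an integral current $T$ in the sense of \cite{AK} which has least
mass among those with $\partial T=\gamma_\sharp\cur\Gamma$. For the regularity
of such currents see \cite{ADS}. Put $\phi(x)=c_m(1-|x|^2)_+^3$, with $c_m$
chosen so that $\int_{\R^m}\phi=1$, and
\[
\bh(x,r)=\inf_{P}\ r^{-m-2}\int\phi\Big(\frac{x'-x}{r}\Big)
\dist(x'-x,P)^2\,d\|T\|(x'),
\]
where $P$ ranges over the $m$-dimensional linear subspaces. The
\emph{non-flat singular set} is
\[
\cS(T)=\Big\{x\in\spt T\setminus\gamma(\Gamma):\
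\liminf_{r\downarrow0}\bh(x,r)>0\Big\}.
\]
In Euclidean space this is the set of interior points at which no tangent cone
is a multiple of a plane, that is, Almgren's stratum $\cS^{m-2}$. For special
boundaries it has positive $\cH^{m-2}$ measure, as for a union of complex
hyperplanes.

\begin{theorem}\label{t:main}
There is a residual set of $\gamma\in\cE$ such that every minimizer $T$ for
$\gamma$ satisfies $\cH^{m-2}(\cS(T))=0$.
\end{theorem}

To state a finite-dimensional consequence, let $S_\delta(T)$ be the set of
$x\in\spt T$ with $\dist(x,\gamma(\Gamma))\ge\delta$ and $\bh(x,r)\ge\delta$
for all $r\le\delta$. These sets exhaust $\cS(T)$ as $\delta\downarrow0$.

\begin{corollary}\label{c:finite}
Let $\delta,\eps>0$ and let $U\subset\cE$ be a neighborhood of an embedding
$\Gamma\to\R^N$. For some $N'\ge N$, the set $U$ contains a nonempty open set
of embeddings $\Gamma\to\R^{N'}$ all of whose minimizers satisfy
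$\cH^{m-2}_\infty(S_\delta(T))<\eps$.
\end{corollary}

These results fall short of a complete answer in two ways. Flat singular
points are not treated. Moreover the perturbations use additional dimensions,
so we do not obtain genericity in a fixed $\R^N$. The finiteness question is
left open.

\medskip

The idea is that a small perturbation of the boundary in a \emph{new}
direction is described by a scalar harmonic function on the current, and for
such a function the maximum principle is available. We choose it so that it
separates the sheets near a typical point of $\cS(T)$. The sheets may still be
joined by necks in the gaps of the singular set. We show that these necks are
too thin to undo the separation.

Each perturbation raises the dimension, so all estimates must be independent
of it. This prevents us from quoting the decay theorems of \cite{DMS,KW}, and
we give a different proof of the decay that we need. Its scheme, in which a
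bound for the density excess is averaged over the singular set, is due to Simon
\cite{Si}. The competitor that proves our bound is in the spirit of the
epiperimetric inequalities of \cite{Wh1,ESV}. The use of pinching to obtain
rectifiability follows \cite{NV,DMSV}.

\section{Main statements and plan of the paper}

\subsection{Preliminaries}
Throughout, $k=m-2$. We call a current or a boundary
\emph{finite-dimensional} if it is supported in a finite-dimensional subspace
of $H$. We write $v^\perp$ for the component of $v$ normal to the approximate
tangent plane of $T$. \emph{No constant depends on the dimension of the
ambient space.}

\begin{lemma}\label{l:exist}
Every $\gamma\in\cE$ has a minimizer, and all its minimizers lie in the closed
convex hull of $\gamma(\Gamma)$. If $\gamma_j\to\gamma$ and $T_j$ is a
minimizer for $\gamma_j$, then along a subsequence
$\|T_j\|\rightharpoonup\|T\|$ for some minimizer $T$ for $\gamma$.
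\end{lemma}

\begin{proof}
Existence is \cite[Theorem 10.6]{AK}. Suppose that
$\gamma(\Gamma)\subset\{\ell\le c\}$, with $\ell$ linear. Projection onto this
half-space lowers the mass unless the tangential gradient of $\ell$ vanishes
a.e.\ on $\{\ell>c\}$. In that case $T\llcorner\{\ell>t\}$ is a cycle for
a.e.\ $t>c$, and it vanishes by minimality.

Thus the $T_j$ lie in one compact set, and a subsequence converges to an
integral current $T$ by \cite[Theorems 5.2 and 8.5]{AK}. The affine homotopy
from $\gamma_j$ to $\gamma$ has infinitesimal mass, so the least masses
converge. Lower semicontinuity shows that $T$ is a minimizer and that the
measures converge.
\end{proof}

We use the smoothed density and its pinching,
\[
\Theta(x,r)=r^{-m}\int\phi\Big(\frac{x'-x}r\Big)d\|T\|(x'),\qquad
W(x,r)=\Theta(x,40r)-\Theta(x,r),
\]
and we write $\Theta(x)$ for the limit as $r\downarrow0$. For fixed $r$, both
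$\Theta$ and $\bh$ are jointly continuous in the point and in the measure,
because the integrands are uniformly bounded and uniformly Lipschitz. Hence the
compact sets
\[
S_{\delta,Q}(T)=\{x\in S_\delta(T):\ \Theta(x,r)\ge Q\text{ for all }r\le\delta\}
\]
are upper semicontinuous: in the situation of Lemma \ref{l:exist}, limits of
points of $S_{\delta,Q}(T_j)$ belong to $S_{\delta,Q}(T)$. The same holds for
$S_\delta$.

We recall some standard facts on area-minimizing cones $\bC$ in Euclidean
space. The points whose density equals that at the vertex form the subspace of
translations that preserve $\bC$, called the spine. If the spine has dimension
at least $m-1$, then $\bC$ is a multiple of a plane. If the spine $V$ has
dimension $k$, then (see \cite{Mo2})
\begin{equation}\label{e:cone}
\bC=\sum_{i=1}^I q_i\cur{P_i},\qquad I\ge2,\qquad
P_i\cap P_{i'}=V\quad\text{for }i\ne i',
\end{equation}
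with $m$-planes $P_i$ and positive integers $q_i$.

\subsection{Main steps}
For a finite-dimensional $T$ and a subspace $V$ we measure the failure of
invariance under translations and dilations by
\[
q_{x,r}(e)=r^{-m}\int_{B_{8r}(x)}|e^\perp|^2\,d\|T\|,\qquad
\cD(x,r,V)=\tr_Vq_{x,r}+r^{-m-2}\int_{B_{8r}(x)}|(x'-x)^\perp|^2\,d\|T\|(x').
\]

\begin{assumption}\label{a:one}
$T$ is finite-dimensional and area-minimizing without boundary in $B_{40}$, and
$\Theta(0,40)\le\Lambda$.
\end{assumption}

The first step shows that the density is an integer up to an error which is
quadratic in the failure of symmetry.

\begin{theorem}\label{t:quant}
Under Assumption \ref{a:one}, for every $k$-dimensional subspace $V$,
\[
\dist(\Theta(0,1),\Z)\le C(m,\Lambda)\,\cD(0,1,V).
\]
\end{theorem}

The second step concerns currents with many singular points. Given $V$, we
write $x=y+z$ with $y\in V$ and $z\in V^\perp$, and we denote by $B^V_r$ the
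balls of $V$.

\begin{assumption}\label{a:two}
The $T_j$ are finite-dimensional and area-minimizing without boundary in
$B_{R_j}$, with $R_j\to\infty$. The measures $\|T_j\|$ converge locally to
$\|\bC\|$, where $\bC$ is as in \eqref{e:cone} and $Q=\sum q_i$. There are
compact sets $E_j\subset\overline B{}^V_3$ with $|B_3^V\setminus E_j|\to0$ and
$1$-Lipschitz maps $g_j:E_j\to V^\perp$ with $|g_j|\le1$. At every point
$G_j(y)=y+g_j(y)$ the current $T_j$ has density at least $Q$, and
$\bh(G_j(y),r)\ge\delta$ for all $r\le1$. Here $\delta>0$ is fixed.
\end{assumption}

Given $\bC$ as in \eqref{e:cone}, we fix a function $\chi$ which is a Lipschitz
function of $z/|z|$, equal to $1$ for directions near $P_1$ and to $0$ for
directions near the other planes.

\begin{theorem}\label{t:nosep}
Under Assumption \ref{a:two} there are no affine functions $f_j$ with
$\int_{B_4}|f_j-\chi|^2\,d\|T_j\|\to0$.
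\end{theorem}

It is essential that no bound is imposed on the gradients of the $f_j$.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{s:id} collects consequences of stationarity and a
compactness lemma in varying dimension.
\item Section \ref{s:quant} proves Theorem \ref{t:quant}.
\item Section \ref{s:necks} deduces that the necks joining different sheets
are thin.
\item Section \ref{s:nosep} proves Theorem \ref{t:nosep} by a barrier
argument.
\item Section \ref{s:pert} perturbs the boundary so that an affine function
does separate the sheets.
\item Section \ref{s:end} combines these facts with Baire's theorem.
\end{itemize}

\section{Smoothed density and approximate symmetries}\label{s:id}

In this section all currents are finite-dimensional and area-minimizing, and
all balls avoid the boundary.

\subsection{Consequences of stationarity}
The first variation along $\phi((x'-x)/r)(x'-x)$ gives
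\[
\partial_r\Theta(x,r)=6c_m\,r^{-m-3}\int\Big(1-\frac{|x'-x|^2}{r^2}\Big)_+^2
|(x'-x)^\perp|^2\,d\|T\|(x')\ge0 .
\]
Integrating over the radii between $20r$ and $40r$, we find
\begin{equation}\label{e:pinch}
r^{-m-2}\int_{B_{10r}(x)}|(x'-x)^\perp|^2\,d\|T\|\le CW(x,r).
\end{equation}
Since $\bar x-x=(x'-x)-(x'-\bar x)$, it follows that
\begin{equation}\label{e:two}
q_{x,r}(\bar x-x)\le Cr^2\big(W(x,r)+W(\bar x,r)\big)\qquad
\text{if }|\bar x-x|\le2r .
\end{equation}
We also use the lower bound $\|T\|(B_r(x))\ge c(m)r^m$ for $x\in\spt T$, and
the mean value inequality for the square of an affine function $f$:
\begin{equation}\label{e:mean}
f(x)^2\le C(m)\,r^{-m}\int_{B_r(x)}f^2\,d\|T\|\qquad\text{for }x\in\spt T .
\end{equation}

Call a $C^2$ function $u$ \emph{$m$-superharmonic} if $\tr_PD^2u\le0$ for every
$m$-plane $P$. Affine functions have this property. So does $|x-a|^{-k}$ away
from $a$, since the trace of its Hessian on $P$ equals
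$-km|x-a|^{-m-2}\dist(x-a,P)^2$.

\begin{lemma}\label{l:min}
Let $\Omega$ be a bounded relatively open subset of
$\spt T\setminus\spt\partial T$, and let $u$ be $m$-superharmonic near
$\Omega$. If $\liminf u\ge0$ at every point of
$\overline\Omega\setminus\Omega$, then $u\ge0$ in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eps>0$, the function $v=u-\eps|x|^2$ has a nonempty
sublevel set $\Omega\cap\{v<c\}$ which is compactly contained in $\Omega$. Let
$\eta$ be smooth and nonincreasing, positive on $(-\infty,c)$ and zero on
$[c,\infty)$. The first variation along $\eta(v)Dv$ on $\Omega$ gives
$0\le-2m\eps\int_\Omega\eta(v)\,d\|T\|<0$.
\end{proof}

\subsection{Transport of the support}
\begin{lemma}\label{l:transport}
Let $T$ satisfy Assumption \ref{a:one} and let $V$ be a subspace of dimension
at most $m-1$. If $x\in\spt T$, $|x|\le2$, $\lambda\in[\frac12,2]$, $v\in V$
and $|v|\le2$, then
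\[
\dist(\lambda x+v,\spt T)\le C(m,\Lambda)\,\cD(0,1,V)^{1/(m+2)}.
\]
\end{lemma}

\begin{proof}
Put $\cD=\cD(0,1,V)$, $\lambda_t=1+t(\lambda-1)$ and $x_t=\lambda_tx+tv$. For
$\rho\le\frac12$ let
\[
\psi_t(x')=\phi\Big(\frac{x'-x_t}{\rho\lambda_t}\Big),\qquad
I(t)=\lambda_t^{-m}\int\psi_t\,d\|T\|,\qquad
Y_t(x')=v+\frac{\dot\lambda_t}{\lambda_t}(x'-tv).
\]
We have $\partial_t\psi_t=-Y_t\cdot D\psi_t$ and
$\dv_TY_t=m\dot\lambda_t/\lambda_t$. Stationarity along $\psi_tY_t$ yields
\[
|I'(t)|=\lambda_t^{-m}\Big|\int Y_t^\perp\cdot D\psi_t\,d\|T\|\Big|
\le C\rho^{m/2-1}\cD^{1/2}.
\]
Since $I(0)\ge c\rho^m$, we get $I(1)>0$ as soon as $\rho^{m+2}>C\cD$. If no
such $\rho\le\frac12$ exists, the claim is trivial.
\end{proof}

\subsection{Compactness in varying dimension}
\begin{lemma}\label{l:compact}
Let $T_j$ be area-minimizing without boundary in $B_{R_j}$, with
$R_j\to\infty$. Suppose that $\Theta_{T_j}(0,r)\to\theta\in(0,\infty)$ for
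every $r>0$. After passing to a subsequence and applying orthogonal maps of
$H$, the measures $\|T_j\|$ converge locally to $\|\bC\|$, where $\bC$ is a
finite-dimensional area-minimizing cone. The supports converge locally in the
Hausdorff distance.
\end{lemma}

\begin{proof}
For each $l$ and large $j$, the set $\spt T_j\cap B_l$ has a $1/l$-net whose
cardinality is bounded independently of $j$. Rotate so that these nets lie in
fixed subspaces $\R^{n_l}$, for all $l\le l_j$, where $l_j\to\infty$. Then a
subsequence of the measures converges to some $\mu$, and the supports converge
by the lower mass bound. By \eqref{e:pinch} and Lemma \ref{l:transport},
$\spt\mu$ is a cone. Hence \eqref{e:mean} gives, for every linear $\ell$,
\[
\sup_{\spt\mu\cap B_2}\ell^2=4\sup_{\spt\mu\cap B_1}\ell^2
\le C\int_{B_2}\ell^2\,d\mu .
\]
We now argue as in \cite{Li}. If $\ell_1,\dots,\ell_n$ are orthonormal in
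$L^2(B_2,\mu)$, the last inequality gives $\sum\ell_i^2\le C$ on
$\spt\mu\cap B_2$, so $n\le C\mu(B_2)$. Thus $\spt\mu$ spans a
finite-dimensional space. Let $\mathbf p$ be the projection onto it.

For a.e.\ $\rho$, along a subsequence, the boundaries of
$T_j\llcorner B_\rho$ have bounded mass. The affine homotopy from these
boundaries to their projections then has mass $o(1)$. So
$\mathbf p_\sharp(T_j\llcorner B_\rho)$ has mass $\|T_j\|(B_\rho)-o(1)$ and is
minimizing up to an error $o(1)$. The Federer--Fleming compactness theorem and
the usual comparison argument give an area-minimizing limit $\bC$ with
$\|\bC\|=\mu$. Its density ratios are constant, so it is a cone.
\end{proof}

\begin{lemma}\label{l:rigid}
There is $\sigma=\sigma(m,\Lambda,\delta)>0$ with the following property.
Suppose that $T$ is area-minimizing without boundary in $B_{1/\sigma}$, that
$0\in\spt T$, and that
\[
\Theta(0,1/\sigma)\le\Lambda,\qquad
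\Theta(0,1/\sigma)-\Theta(0,\sigma)\le\sigma,\qquad\bh(0,1)\ge\delta .
\]
Then $\tr_Lq_{0,1}\ge\sigma$ for every subspace $L$ of dimension $m-1$.
\end{lemma}

\begin{proof}
Take counterexamples $T_j,L_j$ with $\sigma_j\to0$, and let $\bC$ be given by
Lemma \ref{l:compact}. By Lemma \ref{l:transport}, the vectors of an
orthonormal basis of $L_j$ are $o(1)$-close to $\spt T_j$. So a subsequence of
the $L_j$ converges to some $L$. The same lemma shows that $\spt\bC$, and hence
$\bC$, is invariant along $L$. Thus $\bC$ is a multiple of a plane, which
contradicts $\bh(0,1)\ge\delta$.
\end{proof}

\section{Main estimate on the density}\label{s:quant}

\subsection{Intuition for the proof}
If $\cD(0,1,V)=0$, then $T$ is the product of $V$ with a cone over closed
geodesics, and its density is an integer. In general we replace a piece of $T$
by the exact product over one of its one-dimensional slices. This moves points
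in directions that are almost tangent to $T$, so on average it costs only a
multiple of $\cD$. On the product we can deform each curve of the slice
separately. We gain an amount comparable to the distance of its length from
$2\pi\Z$. By minimality the gain cannot exceed the cost.

\subsection{Proof of Theorem \ref{t:quant}}
Write $\Theta=\Theta(0,1)$, and let $\cD\in(0,1]$ be any upper bound for
$\cD(0,1,V)$. If there is none, the theorem is trivial. Let $e_1,\dots,e_k$ be
an orthonormal basis of $V$ and put
\[
\epsilon^2=\sum_{b}|e_b^\perp|^2+|z^\perp|^2,\qquad\text{so that}\qquad
\int_{B_8}\epsilon^2\,d\|T\|\le C\cD .
\]
We use the coordinates $\rho=|z|$, $p=(y,\rho)\in\R^{k+1}$ and $\vartheta=z/|z|$.

\medskip
{\bf Step 1. Averages.} Let $\psi$ be a $C^1$ function of $(y,s)$, where
$s=\rho^2\ge0$, compactly supported in $\{|y|<2,\ \rho<4\}$. We claim that
\begin{equation}\label{e:avg}
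\Big|\int\psi\,d\|T\|-2\pi\Theta\int\psi\,\rho\,dp\Big|\le C\|\psi\|_{C^1}\cD .
\end{equation}
Equality to zero holds for $\psi=\phi$, so we may assume that
$\int\psi\,dy\,ds=0$. Put $\bar\psi(y)=\int\psi\,ds$ and fix a bump function
$\beta(s)$ of integral one. Solve $\dv A=\bar\psi$ with $A$ compactly supported
in $B_2^V$ and $\|A\|_{C^1}\le C\|\psi\|_{C^1}$. Set
$b=\frac1{2s}\int_0^s(\psi-\beta\bar\psi)$ and $X=\beta A+bz$. We have
$\dv_Tz=2+\sum|e_b^\perp|^2$. Also, the gradient of a function of $(y,s)$ is a
combination of the $e_b$ and of $z$. Therefore
\[
\dv_TX=\beta\dv A+2\partial_s(sb)+O(\|\psi\|_{C^1}\epsilon^2)
=\psi+O(\|\psi\|_{C^1}\epsilon^2),
\]
and \eqref{e:avg} follows from stationarity.

\medskip
{\bf Step 2. Lengths of the slices.} Let $U$ and $U'$ be the balls of
$\R^{k+1}$ with center $(0,2)$ and radii $1$ and $\frac18$. For a.e.\ $p\in U$
the slice of $T$ at $p$, read in the variable $\vartheta$, is an integral
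$1$-cycle $T_p$ in the unit sphere of $V^\perp$. Let $L(p)$ be its mass. If $J$
is the tangential Jacobian of the map $x\mapsto p$, then over $U$
\begin{equation}\label{e:coarea}
1-C\epsilon^2\le J\le1,\qquad\int\psi(p)J\,d\|T\|=\int\psi\,\rho L\,dp .
\end{equation}
We claim that
\begin{equation}\label{e:weak}
|\{p\in U':|L(p)-2\pi\Theta|>t\cD\}|\le C/t\qquad\text{for all }t>0 .
\end{equation}
This is a form of Allard's strong constancy lemma \cite{Al3}. Given
$Y=(Y',Y'')\in C_c^1(U,V\times\R)$, the field $\rho^{-1}(Y'+Y''\vartheta)$ has
tangential divergence $\rho^{-1}\dv Y+O((|Y|+|DY|)\epsilon^2)$. By stationarity
and \eqref{e:coarea},
\[
DL=\dv M+M_0\quad\text{in }U,
\]
where the measures $M$ and $M_0$ have total variation at most $C\cD$. Let $u$
be the convolution of $\dv\dv M+\dv M_0$ with the fundamental solution of the
Laplacian. Then $L-u$ is harmonic in $U$. When tested against a fixed smooth
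radial bump, both $u$ and $L-2\pi\Theta$ are $O(\cD)$, the latter by
\eqref{e:avg} and \eqref{e:coarea}. The mean value property gives
$|L-u-2\pi\Theta|\le C\cD$ on $U'$. In particular $u$ is an integrable function
there. The weak $(1,1)$ estimate of Calder\'on and Zygmund, applied to
mollifications of $M$ and $M_0$, now yields \eqref{e:weak}.

\medskip
{\bf Step 3. Inserting a product.} Define $\Phi:\R^{k+1}\to\R^{k+1}$ by
\[
\Phi(v)=2\big(|v|-\tfrac14\big)_+\frac v{|v|}\quad\text{if }|v|\le\tfrac12,
\qquad\Phi(v)=v\quad\text{otherwise}.
\]
Let $T_U=T\llcorner\{p\in U\}$. For $a\in U'$, slice
$\cur{\R^{k+1}}\times T_U$ by the map $(v,p,\vartheta)\mapsto p-\Phi(v)$ at the
value $a$, and push the slice forward by
$(v,p,\vartheta)\mapsto(a+v,\vartheta)$. With the right sign we obtain, for
a.e.\ $a$, an integral current $R_a$ without boundary over $U$. It does not
charge the sets $\{|p-a|=\frac14\}$ and $\{|p-a|=\frac12\}$, and it has the
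following form.
\begin{itemize}
\item Over $\{|p-a|>\frac12\}$ it equals $T$.
\item Over $\{|p-a|<\frac14\}$ it is the product of this ball with $\pm T_a$.
\item In between it is the image of $T\llcorner\{0<|p-a|<\frac12\}$ under the
map that fixes $\vartheta$ and sends $p$ to
$\Psi_a(p)=a+(\frac14+\frac12|p-a|)\frac{p-a}{|p-a|}$.
\end{itemize}
By minimality, $\mathrm{Ex}(a):=\bM(R_a)-\bM(T_U)\ge0$.

Extend $\Psi_a$ by the identity, and put
$w_a=\det D\Psi_a\cdot\rho(\Psi_a)/\rho$, so that $w_a\le C|p-a|^{-k}$. Split
the unit tangent $m$-vector of $T$ according to the number of its factors in
the $p$ directions. The component with $k+1$ such factors has length $J$, and
the map multiplies its length by $w_a$. The singular values of $D\Psi_a$ are at
least $\frac12$, so the other components are stretched by at most $Cw_a$. The
components remain orthogonal. Hence the tangential Jacobian of the map is at
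most $w_a(1+C\epsilon^2)$. With $\varpi$ the volume of a ball of radius
$\frac14$ in $\R^{k+1}$, we obtain
\[
\mathrm{Ex}(a)\le\varpi\rho(a)L(a)+\int(w_a-1)\,d\|T_U\|
+C\int w_a\epsilon^2\,d\|T_U\| .
\]
Average with respect to $\eta(a)\,da$, where $\eta\in C_c^\infty(U')$ is a
fixed probability density. By \eqref{e:coarea},
\[
\int\mathrm{Ex}(a)\eta(a)\,da\le\int\psi\,d\|T\|+C\cD,\qquad
\psi=\varpi\eta+\int(w_a-1)\eta(a)\,da .
\]
The substitution $a=p-v$ shows that $\psi\in C_c^1(U)$, with bounded norm. A
change of variables gives $\int(w_a-1)\rho\,dp=-\varpi\rho(a)$, so
$\int\psi\rho\,dp=0$. By \eqref{e:avg}, the average of $\mathrm{Ex}$ is at most
$C\cD$. In view of \eqref{e:weak} we can fix $a$ with
\begin{equation}\label{e:gooda}
\mathrm{Ex}(a)\le C\cD,\qquad|L(a)-2\pi\Theta|\le C\cD .
\end{equation}
In particular $L(a)\le C$.

\medskip
{\bf Step 4. Deforming the curves.} By \cite[4.2.25]{Fe}, $T_a$ is a countable
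sum of closed Lipschitz curves whose lengths add up to $L(a)$. Let $\mathbf c$
be one of them, of length $\lambda$, parametrized by arc length. Write
\[
\mathbf c(t)=\sum_{n\in\Z}c_ne^{i\omega_nt},\qquad\omega_n=2\pi n/\lambda,
\qquad\text{so that}\qquad\sum|c_n|^2=\sum\omega_n^2|c_n|^2=1 .
\]
Let $l\ge0$ be an integer nearest to $\lambda/2\pi$. Then $\omega_l\le2$. For
$|n|\ne l$ we have $\big||\omega_n|-1\big|\ge\pi/\lambda$, and therefore
$1+\omega_n^2\le C|\omega_n^2-1|$. Set
\[
\mathcal N=\lambda\sum_{|n|\ne l}|\omega_n^2-1||c_n|^2,\qquad
\xi=-\sum_{|n|\ne l}\operatorname{sign}(\omega_n^2-1)\,c_ne^{i\omega_nt}.
\]
The field $\xi$ is Lipschitz, because $\xi+\mathbf c$ is a trigonometric
polynomial. It satisfies $|\xi|\le C$ and
\[
\int(\mathbf c'\cdot\xi'-\mathbf c\cdot\xi)\,dt=-\mathcal N,\qquad
\int(|\xi|^2+|\xi'|^2)\,dt\le C\mathcal N .
\]
Moreover $1-\omega_l^2=\sum_{|n|\ne l}(\omega_n^2-\omega_l^2)|c_n|^2$, and so
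\begin{equation}\label{e:loj}
|\lambda-2\pi l|\le\lambda|1-\omega_l^2|\le C\mathcal N .
\end{equation}

Fix a nonnegative bump function $\varphi(p)$ supported in $\{|p-a|<\frac14\}$.
In $R_a$, replace the product over $\mathbf c$ by the image of
\[
(y,\rho,t)\mapsto y+\rho\big(\mathbf c(t)+\tau\varphi(p)\xi(t)\big).
\]
We bound the Jacobian by the product of the lengths of the partial derivatives,
and we apply the arithmetic-geometric mean inequality to the last two of them.
For $0<\tau\le1$ the Jacobian is thus at most
\[
\rho\Big[1+\tau\big(\partial_\rho(\rho\varphi)\,\mathbf c\cdot\xi
+\varphi\,\mathbf c'\cdot\xi'\big)+C\tau^2(|\xi|^2+|\xi'|^2)\Big].
\]
Since $\int\rho\,\partial_\rho(\rho\varphi)\,dp=-\int\rho\varphi\,dp$, a fixed
small $\tau$ lowers the mass by at least $c\mathcal N$. We may do this for any
finite number of the curves at once. Minimality and \eqref{e:loj} give
\[
\dist(L(a),2\pi\Z)\le\sum_{\mathbf c}\dist(\lambda,2\pi\Z)
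\le C\,\mathrm{Ex}(a).
\]
Together with \eqref{e:gooda}, this proves the theorem. \qed

\section{Thin necks}\label{s:necks}

We work under Assumption \ref{a:two} and drop the index $j$. The symbol $o(1)$
denotes a quantity that tends to zero as $j\to\infty$, uniformly in all other
variables. The supports converge by the lower mass bound. Limits of points
$G(y)$ have density $Q$ in $\bC$, so they lie in $V$. Hence $\sup|g|=o(1)$, and
the nondecreasing functions
\[
F(y,r)=\Theta(G(y),r)-Q\ge0,\qquad y\in E,
\]
satisfy $F(y,R)=o(1)$ for each fixed $R$. For large $j$, Lemma \ref{l:rigid}
therefore applies at each $G(y)$ and at every scale $r\le1$.

\subsection{Decay on a large set}
\begin{proposition}\label{p:decay}
There are $\alpha=\alpha(m,Q)\in(0,1)$, compact sets
$E''\subset E\cap\overline B{}_2^V$ with $|B_2^V\setminus E''|=o(1)$, and maps
$\tilde g:V\to V^\perp$ with the following properties. We have
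$\|\tilde g\|_{C^{1,\alpha/2}}=o(1)$ and $\tilde g=g$ on $E''$. If $y\in E''$
and $V_y$ is the tangent space of the graph of $\tilde g$ at $G(y)$, then
\begin{equation}\label{e:decay}
\cD(G(y),r,V_y)\le o(1)\,r^\alpha\qquad\text{for all }r\le\tfrac1{16}.
\end{equation}
\end{proposition}

\begin{proof}
For a compact $A\subset E$, let $A^*$ be the compact set of $y\in A$ such that
\[
|B^V_s(y)\setminus A|\le\eps_0|B_s^V|\qquad\text{for all }s\le\tfrac18 .
\]
Here $\eps_0=\eps_0(m)$ is small. The maximal function estimate gives
$|B^V_{t-1/8}\setminus A^*|\le C|B^V_t\setminus A|$.

Suppose that $y\in A$ and $\dist(y,A^*)\le r\le\frac1{16}$. Then $A$ fills at
least half of each of the balls $B^V_{r/(10k)}(y+\frac r2e_b)$, $b=1,\dots,k$.
In each of them choose $y_b\in A$ at which $W(G(\cdot),r)$ does not exceed its
average over the part of $A$ in that ball. The vectors $(G(y_b)-G(y))/r$ form a
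uniformly independent basis of a $k$-plane $V_{y,r}$. By \eqref{e:pinch} and
\eqref{e:two},
\begin{equation}\label{e:span}
\cD(G(y),r,V_{y,r})\le CW(G(y),r)+Cr^{-k}\int_{A\cap B^V_r(y)}W(G(y'),r)\,dy'.
\end{equation}

First take $A=E$, and put
\[
a(r)=\int_{E\cap\{\dist(\cdot,E^*)\le r\}}F(y,r)\,dy .
\]
Since $F<\frac12$, Theorem \ref{t:quant} bounds $F(y,r)$ by a multiple of the
left side of \eqref{e:span}. Integration in $y$ gives
\[
a(r)\le C\int_{E\cap\{\dist(\cdot,E^*)\le2r\}}\big(F(y,40r)-F(y,r)\big)\,dy
\le C\big(a(40r)-a(r)\big).
\]
Thus $a(r)\le\frac C{C+1}a(40r)$ for $r\le\frac1{16}$. Consequently
$a(r)\le o(1)r^{2\alpha}$ for $r\le1$ and some $\alpha\in(0,1)$. By Chebyshev's
inequality at dyadic radii, there is a compact $E'\subset E^*$ with
$|E^*\setminus E'|=o(1)$ on which $F(y,r)\le o(1)r^\alpha$ for all $r\le40$.

Put $E''=(E')^*\cap\overline B{}^V_2$, and use \eqref{e:span} with $A=E'$. For
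$y\in E''$ and $r\le\frac1{16}$ we get
\[
\cD(G(y),r,V_{y,r})\le o(1)r^\alpha .
\]
By Lemma \ref{l:rigid}, $q_{G(y),r}\ge\sigma/2$ on unit vectors orthogonal to
$V_{y,r}$. Hence, for every vector $e$,
\begin{equation}\label{e:coerc}
\dist(e,V_{y,r})^2\le Cq_{G(y),r}(e)+o(1)r^\alpha|e|^2 .
\end{equation}
Applied to $e\in V_{y,2r}$, this shows that the planes at consecutive dyadic
scales differ by $o(1)r^{\alpha/2}$. They converge to a plane $V_y$ which
satisfies \eqref{e:decay}. Since $\sup|g|=o(1)$, the plane $V_{y,1/16}$ is
$o(1)$-close to $V$, and so is $V_y$.

Now let $y,y'\in E''$ and $r=|y-y'|\le\frac1{32}$. Apply \eqref{e:coerc} to
$e=G(y')-G(y)$, using \eqref{e:two}, and to $e\in V_{y'}$, using
$q_{G(y),r}\le2^mq_{G(y'),2r}$. We obtain
\[
\dist(G(y')-G(y),V_y)\le o(1)r^{1+\alpha/2},\qquad
|V_y-V_{y'}|\le o(1)r^{\alpha/2}.
\]
For $r>\frac1{32}$ these bounds are obvious. Whitney's extension theorem gives
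$\tilde g$. Its constants depend only on $k$ and $\alpha$, since the extension
is built with a scalar partition of unity.
\end{proof}

\subsection{Separation of the sheets}
Put $\kappa=\alpha/(m+2)$ and $d(y)=\dist(y,E'')$. Note that $d=o(1)$ on
$\overline B{}_2^V$. For $x=y+z$ put $\zeta(x)=z-\tilde g(y)$.

\begin{proposition}\label{p:thin}
\begin{itemize}
\item[(i)] If $x\in\spt T$, $|y|\le1$, $|z|\le1$ and
$|\zeta|\ge d(y)^{1+\kappa}$, then $\dist(\zeta,\spt\bC)\le o(1)|\zeta|$.
\item[(ii)] Let $x_0\in G(E'')$ and let $\nu\in P_i\cap V^\perp$ be a unit
vector. There are points $x_l\in\spt T\setminus\{x_0\}$ which converge to
$x_0$ and satisfy $\big|\frac{x_l-x_0}{|x_l-x_0|}-\nu\big|\le o(1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $x_0\in G(E'')$ and $r_0=\frac1{32}$. By \eqref{e:decay}, Lemma
\ref{l:transport} applies at $x_0$ and at scale $r\le2r_0$ with an error
$o(1)r^{1+\kappa}$. So a point of $\spt T$ at distance $r\le2r_0$ from $x_0$
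can be moved, within $\spt T$, to distance $(2+o(1))r$ or $(\frac12+o(1))r$.
Its direction from $x_0$ changes by at most $o(1)r^\kappa$. These errors are
summable over the scales. At distances comparable to $r_0$ we have Hausdorff
convergence to $\spt\bC$. Moving inwards from there proves (ii). Moving
outwards proves
\begin{equation}\label{e:dir}
\dist(x'-x_0,\spt\bC)\le o(1)|x'-x_0|\qquad
\text{for }x'\in\spt T\cap B_{r_0}(x_0).
\end{equation}

We turn to (i). If $|\zeta|\ge r_0/4$, it follows from Hausdorff convergence.
If $\zeta=0$ it is trivial. Otherwise let $y_0\in E''$ be a point nearest to
$y$, and put $x_0=G(y_0)$ and $r=2d(y)+|\zeta|$. By Proposition \ref{p:decay},
\[
x-x_0=v+\zeta+w,\qquad v\in V_{y_0},\qquad|v|\le2d(y),\qquad
|w|\le o(1)d(y)^{1+\alpha/2}.
\]
Lemma \ref{l:transport} with the translation $-v$ gives $x'\in\spt T$ such that
\[
|x'-x_0-\zeta|\le o(1)r^{1+\kappa}\le o(1)|\zeta| .
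\]
We conclude by \eqref{e:dir}.
\end{proof}

\section{Affine functions do not separate the sheets}\label{s:nosep}

Proposition \ref{p:thin} says that different sheets can be joined only inside
the tube $\{|\zeta|\le d^{1+\kappa}\}$. Over a gap of size $d$, this tube has
capacity of order $d^k/\log(1/d)$. The logarithm exactly compensates the
divergence of $\int|y|^{-k}dy$, as we now show.

\begin{proof}[Proof of Theorem \ref{t:nosep}]
Suppose that such functions $f=f_j$ exist. By Proposition \ref{p:thin}(i), for
large $j$ the set
\[
\spt T\cap\{|y|<1,\ |z|<1,\ |\zeta|>d(y)^{1+\kappa}\}
\]
is the disjoint union of relatively open sets $\Omega_1,\dots,\Omega_I$, where
$\zeta/|\zeta|$ is $o(1)$-close to $P_i$ on $\Omega_i$. At each point of
$\overline{\Omega_i}\setminus\Omega_i$ we have $|\zeta|=d^{1+\kappa}$, or
$|y|=1$, or $|z|=1$. Put $b_1=1$ and $b_2=0$. By \eqref{e:mean}, $|f|\le C$ on
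$\spt T\cap B_2$. By the same inequality there are numbers $s=s_j\downarrow0$
such that
\begin{equation}\label{e:far}
|f-b_i|\le s\quad\text{on }\overline{\Omega_i}\cap\{|\zeta|\ge s\},\qquad i=1,2 .
\end{equation}

Let $\tilde G(y)=y+\tilde g(y)$. On $B_2^V$ define the weight
\[
w(y)=\frac{\mathbf 1_{\{d>0\}}(y)}{\log(1/d(y))}
+\frac{\mathbf 1_{\{|y|\ge3/4\}}(y)}{\log(1/s)},
\]
and consider the potentials
\[
\Phi(x)=\int_{B_2^V}\frac{w(y')\,dy'}{|x-\tilde G(y')|^k},\qquad
\Phi_0(x)=\int_{B_2^V}\frac{dy'}{|x-\tilde G(y')|^k}.
\]
Both are $m$-superharmonic where $\zeta\ne0$. We have
$|x-\tilde G(y')|\le|\zeta|+2|y-y'|$, and so
\[
\int_{B^V_\rho(y)}|x-\tilde G(y')|^{-k}\,dy'\ge c\log(\rho/|\zeta|)\qquad
\text{if }0<|\zeta|\le\rho .
\]
We use this three times, for $|y|\le1$.
\begin{itemize}
\item With $\rho=d(y)/2$ it gives $\Phi\ge c\kappa$ where
$|\zeta|=d^{1+\kappa}>0$.
\item With $\rho=\frac14$ it gives $\Phi\ge c$ where $|y|=1$ and
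$0<|\zeta|\le s$.
\item With $\rho=1$ it gives $\Phi_0\to\infty$ as $\zeta\to0$.
\end{itemize}
Together with \eqref{e:far}, these facts show that Lemma \ref{l:min} applies on
$\Omega_i$ to
\[
\pm(f-b_i)+s+K\Phi+t\Phi_0,
\]
for every $t>0$ and a constant $K$ independent of $j$. Letting $t\downarrow0$,
we get
\begin{equation}\label{e:barrier}
|f-b_i|\le s+K\Phi\quad\text{in }\Omega_i,\qquad i=1,2 .
\end{equation}

Every point of $E''$ is at distance at least $d(y')$ from $y'$. Hence, by
Fubini's theorem,
\[
\int_{E''\cap B^V_{1/2}}\int_{B_2^V}\frac{w(y')\,dy'}{|y'-y_0|^k}\,dy_0
\le C\int_{B_2^V\setminus E''}\frac{\log(3/d)}{\log(1/d)}\,dy'
+\frac C{\log(1/s)}=o(1).
\]
Choose $y_0\in E''\cap B^V_{1/2}$ for which the inner integral is $o(1)$, and
put $x_0=G(y_0)$. For $i=1,2$, the points $x_l$ of Proposition
\ref{p:thin}(ii) eventually lie in $\Omega_i$. They approach $x_0$ almost
perpendicularly to the graph of $\tilde g$, so
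$|x_l-\tilde G(y')|\ge c|y'-y_0|$ and $\Phi(x_l)\le o(1)$. By
\eqref{e:barrier}, $|f(x_0)-1|\le o(1)$ and $|f(x_0)|\le o(1)$. This is
impossible.
\end{proof}

\section{Perturbation of the boundary}\label{s:pert}

In this section we use four known facts about finite-dimensional minimizers
$T$.
\begin{itemize}
\item[(A)] The interior singular set $\Sing T$ has dimension at most $m-2$
\cite{Alm,DS}.
\item[(B)] It is countably $(m-2)$-rectifiable \cite[Theorem 1.1]{DMS}, and so
has $\sigma$-finite $\cH^{m-2}$ measure.
\item[(C)] If the boundary is a smooth embedded submanifold of a round sphere,
then near its boundary $T$ is a smooth submanifold with boundary, with
multiplicity one \cite{Al2}.
\item[(D)] Suppose that minimizers in a fixed $\R^N$ converge to $T$, and that
their boundaries converge smoothly. Near each interior or boundary point at
which $T$ is such a submanifold, the convergence is smooth and has
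multiplicity one \cite{Al1,Al2}.
\end{itemize}

\subsection{Regular boundaries}
\begin{definition}
We call $\gamma\in\cE$ \emph{regular} if it is finite-dimensional, it has only
one minimizer, and near $\gamma(\Gamma)$ this minimizer is a smooth submanifold
with boundary, with multiplicity one.
\end{definition}

Let $T$ be a finite-dimensional minimizer which has this form near its
boundary, and let $B$ be a closed ball that misses the boundary, or the empty
set. Then
\begin{equation}\label{e:reach}
\text{every component of }\Reg T\setminus B\text{ reaches }\gamma(\Gamma).
\end{equation}
Indeed, by (A), a component that does not reach the boundary carries a current
which has no boundary outside $B$ and is minimizing there. Its support is
compact and is not contained in $B$. This contradicts stationarity along
radial fields. In particular, $T$ has multiplicity one on $\Reg T$.

\begin{lemma}\label{l:dense}
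Regular boundaries are dense in $\cE$.
\end{lemma}

\begin{proof}
Project a given embedding to $\R^N$, for large $N$, and lift it to a sphere of
very large radius in $\R^{N+1}$. Call the result $\gamma$, and let $T$ be a
minimizer for it. By (C) we can remove from $T$ a thin smooth collar $A$ of its
boundary. Then $T-\cur A$ is a minimizer for some $\gamma'$ close to $\gamma$,
and it is smooth near $\gamma'(\Gamma)$.

Uniqueness follows by an argument of Morgan \cite{Mo1}; see also \cite{CMMS}.
If $R$ is any minimizer for $\gamma'$, then $T'=R+\cur A$ is a minimizer for
$\gamma$, and there is no cancellation of mass in this sum. By (C), $T'$ agrees
with $T$ near $\gamma(\Gamma)$. By (A), removing $\Sing T'$ does not disconnect
any component of $\Reg T$, and vice versa. Analyticity and \eqref{e:reach} then
give $T'=T$.
\end{proof}

\subsection{Harmonic functions as new coordinates}
\begin{proposition}\label{p:pert}
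Let $\gamma$ be regular, with minimizer $T$, and suppose that $\overline B_5$
misses $\gamma(\Gamma)$. Let $v$ be a Lipschitz function and let $\eps>0$.
There are finite-dimensional $\gamma_t\in\cE$, with $\gamma_t\to\gamma$ as
$t\downarrow0$, and linear functions $f_t$ such that, for every choice of
minimizers $T_t$ for $\gamma_t$,
\[
\limsup_{t\downarrow0}\int_{B_4}|f_t-v|^2\,d\|T_t\|
\le C(m)\int_{B_5}|\nabla^Tv|^2\,d\|T\|+\eps .
\]
\end{proposition}

\begin{proof}
For an open set $O$ that misses $\gamma(\Gamma)$, let $W_0(O)$ be the closure
in $W^{1,2}(\Reg T)$ of the Lipschitz functions with compact support in $O$.
Put $W_0=W_0(H\setminus\gamma(\Gamma))$. Stationarity along $\varphi^2x$ gives
the Poincar\'e inequality
\[
\int\varphi^2\,d\|T\|\le\frac4{m^2}\sup_{O\cap\spt T}|x|^2
\int|\nabla^T\varphi|^2\,d\|T\|\qquad\text{for }\varphi\in W_0(O).
\]
Let $u$ minimize the Dirichlet energy in $v+W_0(B_5)$. Then
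\begin{equation}\label{e:local}
\int_{B_5}|u-v|^2\,d\|T\|\le C\int_{B_5}|\nabla^Tv|^2\,d\|T\| .
\end{equation}
For $h\in C^\infty(\Gamma)$, extend $h$ to a smooth function and let $\bar h$
minimize the energy in $h+W_0$. It is harmonic on $\Reg T$, and it is bounded
by truncation.

\medskip
{\bf Step 1. Runge approximation.} We claim that $u$ lies in the closure in
$L^2(B_4,\|T\|)$ of the functions $\bar h$. Let $\psi\in L^2(B_4,\|T\|)$ be
orthogonal to all of them, and solve $-\Delta_Tw=\psi$ with $w\in W_0$. Near
the boundary $w$ is smooth and harmonic, and
\[
0=\int\psi\bar h\,d\|T\|=-\int_{\gamma(\Gamma)}h\,\partial_\nu w
\qquad\text{for all }h .
\]
So the Cauchy data of $w$ vanish. By unique continuation and \eqref{e:reach},
$w=0$ outside $\overline B_4$. Hence $w\in W_0(B_5)$ and
$\int\psi u=\int\nabla^Tw\cdot\nabla^Tu=0$. This proves the claim. Fix $h$ with
$\int_{B_4}|\bar h-u|^2\,d\|T\|<\eps/2$.

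\medskip
{\bf Step 2. A new direction.} Let $e$ be a unit vector orthogonal to the span
of $\gamma(\Gamma)$, and put
\[
\gamma_t=\gamma+t\,h\,e,\qquad f_t(x)=\frac{x\cdot e}t .
\]
By Lemma \ref{l:exist} the currents $T_t$ lie in a fixed finite-dimensional
space, and $|f_t|\le\max|h|$ on their supports. By uniqueness they converge to
$T$. The function $f_t$ is harmonic on $T_t$ and has boundary values $h$. By
(D), along a subsequence, the $f_t$ converge locally uniformly on
$\Reg T\cup\gamma(\Gamma)$ to a bounded harmonic function $f$ with boundary
values $h$.

By (B) and the bound $\|T\|(B_r(x))\le Cr^m$, the compact set $\Sing T$ has
zero $2$-capacity in $T$. The Euclidean proof \cite[Section 4.7]{EG} applies
without change. So there are cutoffs $\eta_l$, vanishing near $\Sing T$, with
$\eta_l\to1$ a.e.\ and $\int|\nabla^T\eta_l|^2\to0$. The inequality
\[
\int\eta_l^2|\nabla^T(f-\bar h)|^2\le4\int(f-\bar h)^2|\nabla^T\eta_l|^2
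\]
and \eqref{e:reach} give $f=\bar h$. Finally, $\Sing T$ and $\partial B_4$ are
$\|T\|$-null, so
\[
\int_{B_4}|f_t-v|^2\,d\|T_t\|\to\int_{B_4}|\bar h-v|^2\,d\|T\| .
\]
The proposition follows from \eqref{e:local}.
\end{proof}

\section{Rectifiability and conclusion}\label{s:end}

For a measure $\nu$ on $H$ put
\[
\beta_\nu(x,r)^2=\inf_L\ r^{-k-2}\int_{B_r(x)}\dist(\cdot,L)^2\,d\nu,
\]
where $L$ ranges over the affine $k$-planes. We quote the following result of
Edelen, Naber and Valtorta.

\begin{theorem}[{\cite[Section 2]{ENV}}]\label{t:ENV}
Let $K$ be a bounded Borel subset of a Hilbert space and let
$\nu=\cH^k\llcorner K$ be finite. If
$\int_0^2\beta_\nu(x,r)^2\,\frac{dr}r<\infty$ for $\nu$-a.e.\ $x$, then
$\nu$-almost all of $K$ is covered by countably many Lipschitz images of
subsets of $\R^k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
{\bf Step 1. The residual set.} Fix countable dense families of points $x_0$,
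radii $r$ and $k$-planes $V$. Let $\delta>0$ be rational and let $Q$ be a
positive integer. For each such choice, let $\Pi(\gamma)$ be the supremum of
$|E|$ over all minimizers $T$ for $\gamma$ and all compact sets
$E\subset\overline B{}^V_{3r}$ that carry a $1$-Lipschitz map
$g:E\to V^\perp$ with
\[
|g|\le r,\qquad x_0+y+g(y)\in S_{\delta,Q}(T)\quad\text{for all }y\in E .
\]
By Lemma \ref{l:exist} and the compactness of the Hausdorff distance, $\Pi$ is
upper semicontinuous. So is the diameter of the set
$\{\|T\|:T\text{ is a minimizer for }\gamma\}$ in the bounded Lipschitz metric.
These countably many functions are simultaneously continuous on a residual
set. Fix $\gamma$ in this set.

By Lemma \ref{l:dense} the diameter vanishes at $\gamma$. Thus all minimizers
$T$ for $\gamma$ have the same measure $\mu$, and $\|T'\|\rightharpoonup\mu$
whenever $T'$ is a minimizer for $\gamma'$ and $\gamma'\to\gamma$. In
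particular $\mu$ is a limit of measures of finite-dimensional minimizers. Hence
its density ratios $\Theta(x,r)$ are monotone in $r$, and they are at least $1$
on its support.

\medskip
{\bf Step 2. Rectifiability.} Suppose that $\cH^k(S_\delta(T))>0$ for some
rational $\delta$. By Howroyd's theorem \cite{Ho}, this compact set contains a
compact set $K$ of finite positive measure. Put $\nu=\cH^k\llcorner K$. By the
upper density bound and Egorov's theorem we may shrink $K$ so that
$\nu(B_r(x))\le Cr^k$ for $x\in K$, and $\Theta(x,r)\to\Theta(x)$ uniformly on
$K$.

Let $x\in K$ and let $r$ be smaller than a suitable $r_0$. Then Lemma
\ref{l:rigid} applies at scale $r$, with $\delta/2$ in place of $\delta$, to
the finite-dimensional approximations of $\mu$ at points converging to $x$. So
the $(k+1)$-th smallest eigenvalue of their form $q$ is at least
$\sigma/(k+1)$. Take for $L$ the plane through the center spanned by the first
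$k$ eigenvectors. Use \eqref{e:two} and pass to the limit. The result is
\[
\beta_\nu(x,r)^2\le Cr^{-k}\int_{B_r(x)}\big(W(x,r)+W(x',r)\big)\,d\nu(x').
\]
The integrals $\int_0^{r_0}W(x,r)\frac{dr}r$ telescope, and they are bounded on
$K$. By Fubini's theorem the hypothesis of Theorem \ref{t:ENV} holds. Lipschitz
maps from $\R^k$ to $H$ are differentiable a.e., and they agree with $C^1$ maps
outside sets of small measure. Shrinking $K$ again, we may assume that it is a
compact subset of positive measure of a $C^1$ submanifold of dimension $k$.

\medskip
{\bf Step 3. Blow-up.} Let $x$ be a density point of $K$ in this submanifold.
From the countable families choose $r_n\to0$, points $x_n$ with
$|x_n-x|=o(r_n)$, and planes $V_n$ converging to the tangent plane at $x$.
Rescale $\mu$ about $x_n$ by the factor $1/r_n$. Apply Lemma \ref{l:compact} to
close finite-dimensional approximations of the rescaled measures. Along a
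subsequence, and after orthogonal maps, the rescaled measures converge to
$\|\bC\|$ for an area-minimizing cone $\bC$ of density $\Theta(x)$.

The rescalings of $K$ become dense in the planes $V_n$, and $\Theta$ is
continuous on $K$. So the rotated planes $V_n$ converge, along a subsequence,
to a $k$-plane $V$ contained in the spine of $\bC$. Since $\bh\ge\delta$, the
cone is not flat, and it has the form \eqref{e:cone}. In particular $\Theta(x)$
is an integer.

This holds at almost every point of $K$. We may therefore assume from the start
that $\Theta\equiv Q$ on $K$, so that $K\subset S_{\delta,Q}(T)$. Correcting
the orthogonal maps slightly, we may also assume that they send $V_n$ exactly
to $V$. If $\Pi_n$ is the function of Step 1 associated with
$(x_n,r_n,V_n,\delta,Q)$, then
\begin{equation}\label{e:full}
\Pi_n(\gamma)\ge(1-o(1))\,|B^V_{3r_n}| .
\end{equation}

\medskip
{\bf Step 4. Contradiction.} Since $\Pi_n$ is continuous at $\gamma$, we can
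choose regular boundaries $\gamma_n$ so close to $\gamma$ that
\begin{itemize}
\item[(a)] $\Pi_n\ge(1-\frac1n)\Pi_n(\gamma)$ in a neighborhood of $\gamma_n$;
\item[(b)] the minimizers for $\gamma_n$, rescaled and rotated as in Step 3,
are currents $T_n$ with $\|T_n\|\rightharpoonup\|\bC\|$.
\end{itemize}
For small $s$ let $\chi_s$ be the product of $\chi$ with the logarithmic cutoff
that vanishes for $|z|\le s^2$ and equals $1$ for $|z|\ge s$. For large $n$,
the function $\chi$ is locally constant on $\spt T_n\cap B_5\cap\{|z|\ge s^2\}$.
Hence
\[
\limsup_{n\to\infty}\int_{B_5}\big(|\nabla^{T_n}\chi_s|^2+|\chi_s-\chi|^2\big)
\,d\|T_n\|\le\frac C{\log(1/s)} .
\]
Let $s=s_n$ tend to zero slowly. Apply Proposition \ref{p:pert} to $T_n$, with
$v=\chi_{s_n}$ and $\eps=1/n$, and take $t=t_n$ very small. By (a) and
\eqref{e:full}, the perturbed boundary has a minimizer $T_n'$, written in the
rescaled coordinates, such that the sequence $T_n'$ satisfies Assumption
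\ref{a:two}. On the other hand, the proposition provides affine functions $f_n$
with
\[
\int_{B_4}|f_n-\chi|^2\,d\|T_n'\|\to0 .
\]
This contradicts Theorem \ref{t:nosep}. Hence $\cH^k(S_\delta(T))=0$ for all
rational $\delta$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:finite}]
By Theorem \ref{t:main}, $U$ contains some $\gamma$ all of whose minimizers
satisfy $\cH^k(S_\delta(T))=0$. Hausdorff content is upper semicontinuous on
compact sets. So, by Lemma \ref{l:exist}, all minimizers for all boundaries in
a neighborhood of $\gamma$ satisfy $\cH^k_\infty(S_\delta)<\eps$. For large
$N'$ this neighborhood contains the projection of $\gamma$ to $\R^{N'}$, and
with it an open set of embeddings into $\R^{N'}$.
\end{proof}

\end{document}
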